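\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEn}{\mathcal{E}^{(n)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cn}{C^{(n)}}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\Un}{U^{(n)}_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[A short proof of Markov chain approximations]{A short elliptic proof of Markov chain approximations for nonsymmetric processes}
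\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weidner's central limit theorems for nonsymmetric Markov chains on $n^{-1}\Z^d$, and of the corresponding approximation theorems. The limits are diffusions with singular drift and nonsymmetric jump processes. One elliptic level set estimate takes the place of the parabolic regularity theory and the survival estimates in the original proof. Four of the original hypotheses are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This article is about scaling limits of continuous time Markov chains $\Xn$ on $V_n=n^{-1}\Z^d$ generated by
\begin{equation}\label{eq:gen}
L^{(n)}u(x)=2n^\alpha\sum_{y\in V_n}(u(y)-u(x))\Cn(x,y),\qquad \alpha\in(0,2],
\end{equation}
where the conductances $\Cn\ge0$ need not be symmetric. The expected limits have generators
\[
\partial_i(a_{ij}\partial_ju)-2b_i\partial_iu\quad(\alpha=2),\qquad
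2\,\mathrm{p.v.}\!\int_{\R^d}(u(y)-u(x))K(x,y)\dd y\quad(\alpha<2),
\]
with merely measurable coefficients. There are two problems:
\begin{itemize}
\item[(i)] Find conditions on $(\Cn)$ which force $\Xn$ to converge to such a process, from every starting point.
\item[(ii)] Given the coefficients, construct chains which converge to the process.
\end{itemize}
Weidner solved (i) in \cite[Theorems 5.7 and 5.12]{Wei22} and (ii) in \cite[Theorems 5.9 and 5.13]{Wei22}. We give a simpler proof of all four results. Theorems \ref{thm:CLTl} and \ref{thm:CLTnl} deal with (i), and Theorems \ref{thm:appl} and \ref{thm:appnl} with (ii).

For symmetric chains, these problems were treated in \cite{StZh97}, \cite{BaKu08} (diffusions), \cite{HuKa07} (jump processes) and \cite{BKU10} (diffusions with jumps). These works obtain compactness from heat kernel bounds and H\"older estimates that are uniform in $n$. The same scheme covers nonsymmetric diffusion matrices \cite{DeKu13}. A second approach uses Mosco convergence, see \cite{CKK13} and, for nonsymmetric jump processes, \cite{MSS18}. It yields convergence of semigroups in $L^2$, which by itself gives neither tightness nor convergence from a prescribed point.

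The proof in \cite{Wei22} belongs to the first scheme. It carries the weak parabolic Harnack inequality and the parabolic H\"older estimate of \cite{KaWe22}, which rest on Moser iteration, over to the lattice. It then derives two-sided bounds for mean exit times, turns them into a survival estimate by a parabolic maximum principle, iterates that estimate, and applies Aldous' criterion.

Our strategy is to work only with resolvents. The key estimate is Lemma \ref{lem:key}. For a subsolution $w$ and one fixed cutoff function $\psi$, the level sets of $w-\psi$ satisfy a differential inequality, which bounds $w$ pointwise by a power of its mean. Applied to a logarithm, the lemma gives equicontinuity. Applied to $\EE^xe^{-\lambda\tau}$, it bounds exit times. The resolvents therefore converge uniformly, and the general convergence theorem for Feller processes finishes the proof.

No De Giorgi or Moser iteration occurs, and no regularity theorem is quoted. The antisymmetric part is estimated by Cauchy--Schwarz only, since on small balls it is a small error term. As a result, four hypotheses of \cite{Wei22} can be dropped (Remark \ref{rem:compare}). We do not recover the parabolic estimates of \cite{Wei22}, which are of independent interest.

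The individual devices have well known sources. Level set arguments of this type go back to De Giorgi, Stampacchia \cite{Sta65} and Ladyzhenskaya--Ural'tseva \cite[Chapter 2]{LaUr68}, and Tilli \cite{Til06} proved De Giorgi's theorem without iteration. The use of the logarithm is due to Moser \cite{Mos60}; see also \cite{KlLi18} and, for nonlocal logarithmic estimates, \cite{Kas09}. We estimate its energy by the ground state identity, as in \cite{FLS08}. Mean value inequalities are used to bound exit times of symmetric processes in \cite{CKW16}. We identify the limit by a variant of the conditions of Hino \cite{Hin98} and T\"olle \cite{Tol26}, using Minty's trick \cite{Min62}, and we check these conditions by computations adapted from \cite{BKU10}, \cite{Wei22}. Ito \cite{Ito26} also passes from nonsymmetric forms to convergence of Feller processes. He works on compact resistance spaces, where an energy bound already implies equicontinuity.

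\subsection{Outline}
Section \ref{sec:prelim} lists the assumptions, their first consequences, and the two facts from semigroup theory that we use. Equicontinuity is proved in Section \ref{sec:reg}, and the exit time bounds in Section \ref{sec:tight}. Section \ref{sec:conv} contains the main theorems and their proofs.

\section{Preliminaries}\label{sec:prelim}

Each point of $V_n$ has mass $n^{-d}$. Integrals, the measure $|D|$ of a set, the norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ on $V_n$ refer to this measure. We write $B_r=\{x\in V_n:|x-x_0|<r\}$, with an arbitrary center $x_0\in V_n$. Constants $c$ may change from line to line, but never depend on $n$, on $x_0$ or on radii. We often omit the index $n$; in particular $L=L^{(n)}$.

Let $\Cn(x,x)=0$ and $k=k^{(n)}=n^{d+\alpha}\Cn$. Subscripts $s$ and $a$ denote symmetric and antisymmetric parts, so that $k=k_s+k_a$ and $|k_a|\le k_s$. Put
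\begin{align*}
S_B(u,v)&=\iint_{B\times B}(u(x)-u(y))(v(x)-v(y))\,k_s(x,y)\dd y\dd x,\\
A(u,v)&=2\iint(u(x)-u(y))\,v(x)\,k_a(x,y)\dd y\dd x.
\end{align*}
We abbreviate $S=S_{V_n}$, $S_B(v)=S_B(v,v)$ and $N_n(v)=S(v)+\|v\|_2^2$. The form of the chain is
\[
\cEn(u,v)=-\langle Lu,v\rangle=2\iint(u(x)-u(y))\,v(x)\,k(x,y)\dd y\dd x=S(u,v)+A(u,v).
\]
Assumption \eqref{T0} below gives $\int k_s(x,y)\dd y\le cn^\alpha$. Hence $L$ is bounded on $L^2$ and on $L^\infty$. Moreover, all these sums converge absolutely if $u,v\in L^2$, or if $u$ is bounded and $v$ has finite support. For any form we write $\cE_\lambda=\cE+\lambda\langle\cdot,\cdot\rangle$.

\subsection{Main assumptions}\label{sec:ass}
Fix $\sigma,\delta>0$ and $\theta\in[1,\infty]$ with $\beta:=\alpha-d/\theta>0$.

\begin{assumption*}[C-Tail]
For all $n$ and $x\in V_n$,
\begin{align}
\int_{|y-x|\ge r}k_s(x,y)\dd y&\le cr^{-\alpha},\qquad 0<r\le1,\label{T0}\tag{C-Tail$0$}\\
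\int_{|y-x|\ge r}k(x,y)\dd y&\le cr^{-\delta},\qquad r>1.\label{Tinf}\tag{C-Tail$\infty$}
\end{align}
\end{assumption*}

\begin{assumption*}[K1]
There are symmetric kernels $J=J^{(n)}\ge0$ which obey the bound \eqref{T0} and for which $W(x)=\int k_a(x,y)^2/J(x,y)\dd y$, with $0/0=0$, satisfies
\begin{equation}\label{K1}\tag{K1}
\|W\|_\theta\le c,\qquad\text{and}\qquad \iint(v(x)-v(y))^2J(x,y)\dd y\dd x\le c\,S(v)\quad\text{for }v\in L^2.
\end{equation}
\end{assumption*}

\begin{assumption*}[Poinc]
For $\frac{\sigma}{2n}<r\le1$ and every function $v$, with mean $[v]_{B_r}$ over $B_r$,
\begin{equation}\label{P}\tag{Poinc}
\int_{B_r}(v-[v]_{B_r})^2\le cr^\alpha S_{B_r}(v).
\end{equation}
\end{assumption*}

If $\alpha=2$, we also assume \emph{bounded range}: $\Cn(x,y)=0$ for $|x-y|\ge c/n$. In that case \eqref{Tinf} follows from \eqref{T0}. Together, these are the \emph{main assumptions}. They are in force from now on, except in the two construction theorems, where we verify them.

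\begin{remark}\label{rem:compare}
All of this is assumed in \cite[Theorems 5.7 and 5.12]{Wei22}. There the second part of \eqref{K1} is required on balls, and our version follows by letting the radius tend to infinity. We omit the following hypotheses of \cite{Wei22}:
\begin{itemize}
\item the ellipticity condition (K2) and the Sobolev inequality (Sob);
\item for $\alpha=2$, comparability with the nearest neighbor walk;
\item for $\alpha<2$, uniform smallness of the contribution of short jumps to $W$.
\end{itemize}
The inequality (Sob) presupposes $d>\alpha$, and then $\theta\ge1$ follows from $\theta>d/\alpha$. We allow every $d\ge1$. The condition $\theta\ge1$ matters only if $d=1<\alpha$, where without it the limit form need not be defined.
\end{remark}

Setting $J=0$ wherever $k_s=0$ does not change $W$, and we do so. Define
\[
q=k_s+J,\qquad \Gamma u(x)=\int(u(x)-u(y))^2q(x,y)\dd y,\qquad \psi_r(x)=1\wedge\Big(\frac{|x-x_0|}{r}-1\Big)_+.
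\]
Thus $\psi_r=0$ in $B_r$ and $\psi_r=1$ outside $B_{2r}$. By \eqref{K1} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\int\Gamma v\le c\,S(v),\qquad |S(u,v)|\le2\int_{\{v\ne0\}}\sqrt{\Gamma u\,\Gamma v},\qquad |A(u,v)|\le2\int|v|\sqrt{W\,\Gamma u}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $0<r\le1$ and $v\in L^2$.
\begin{itemize}
\item[(i)] We have $\int_{|y-x|<r}|x-y|^2q(x,y)\dd y\le cr^{2-\alpha}$ and $\Gamma\psi_r\le cr^{-\alpha}$.
\item[(ii)] If $0\le\nu\le1$ and $\nu d<\alpha$, then
\begin{equation}\label{eq:GN}
\|v\|_{2/(1-\nu)}^2\le cr^{-\nu d}\big(r^\alpha S(v)+\|v\|_2^2\big).
\end{equation}
\item[(iii)] There is $\lambda_0>0$, independent of $n$, such that
\begin{align}
\cEn(v,v)&\ge\tfrac12N_n(v)-\lambda_0\|v\|_2^2,\label{eq:Garding}\\
\cEn(u,v)^2&\le c\,N_n(v)\int_{\{v\ne0\}}\Gamma u.\label{eq:sector}
\end{align}
Estimate \eqref{eq:sector} remains true if $k$ in $\cEn$ and $q$ in $\Gamma u$ are multiplied by the same symmetric function with values in $[0,1]$.
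\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\alpha<2$, sum \eqref{T0} over dyadic annuli. If $\alpha=2$, use bounded range and \eqref{T0} with radius $1/n$. The second bound follows from the first and \eqref{T0}.

(ii) Let $p=2/(1-\nu)$ and $\Lambda=\sqrt d+\sigma$. Let $\Pi_i$ average over the dyadic cubes of $V_n$ of side $s_i=2^i/n$, so that $\Pi_0v=v$. These cubes lie in balls of radius $\Lambda s_i$ with bounded overlap. Hence \eqref{P} gives $\|v-\Pi_iv\|_2^2\le cs_i^\alpha S(v)$ if $\Lambda s_i\le1$. A function $g$ which is constant on these cubes satisfies $\|g\|_p\le s_i^{-\nu d/2}\|g\|_2$. Let $m$ be the largest $i\ge0$ with $\Lambda s_i\le r$, or $m=0$ if there is none. Then $s_m\ge r/(2\Lambda)$ and
\[
\|v\|_p\le\|\Pi_mv\|_p+\sum_{i<m}\|\Pi_iv-\Pi_{i+1}v\|_p
\le cr^{-\nu d/2}\|v\|_2+c\sum_{i<m}s_i^{(\alpha-\nu d)/2}S(v)^{1/2}.
\]
Summing the geometric series gives \eqref{eq:GN}.

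(iii) By H\"older's inequality and \eqref{eq:GN} with $\nu=1/\theta$,
\[
\int Wv^2\le cr^\beta\big(S(v)+r^{-\alpha}\|v\|_2^2\big).
\]
With $r=1$, this and \eqref{eq:CS} give \eqref{eq:sector}. The same computation gives the version with a multiplier. Finally, \eqref{eq:CS} implies $|A(v,v)|\le\frac14S(v)+c\int Wv^2$, and a small fixed $r$ gives \eqref{eq:Garding}.
\end{proof}

\subsection{Resolvents and Feller processes}
Let $\Un=\int_0^\infty e^{-\lambda t}e^{tL}\dd t$ be the resolvent of $\Xn$. By \eqref{eq:Garding}, $e^{tL}$ has norm at most $e^{(\lambda_0-1/2)t}$ on $L^2$. So for $\lambda\ge\lambda_0$ and $f\in L^2$, the function $u=\Un f$ lies in $L^2$ and solves $\lambda u-Lu=f$. The Markov property and \eqref{eq:Garding} yield
\begin{equation}\label{eq:res}
\|\lambda u\|_\infty\le\|f\|_\infty,\qquad\|Lu\|_\infty\le2\|f\|_\infty,\qquad N_n(u)\le4\|f\|_2^2.
\end{equation}

Let $C_0$ be the space of continuous functions on $\R^d$ that vanish at infinity, and let $R_n$ denote restriction to $V_n$. We use two textbook results.
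\begin{itemize}
\item[(HY)] (Hille--Yosida theorem, \cite[Section 1.2]{EtKu86}.) Let $(U_\lambda)_{\lambda\ge\lambda_0}$ be positive operators on $C_0$ which satisfy the resolvent identity, $\|\lambda U_\lambda\|\le1$, and $\lambda U_\lambda f\to f$ as $\lambda\to\infty$ for all $f\in C_0$. Then $(U_\lambda)$ is the resolvent of a positive, strongly continuous contraction semigroup $(P_t)$ on $C_0$.
\item[(TK)] (Trotter--Kurtz theorem, \cite[Theorems 1.6.1 and 4.2.11]{EtKu86}.) Suppose in addition that $(P_t)$ is conservative, with Feller process $X$, and that $\|\Un R_nf-R_nU_\lambda f\|_\infty\to0$ for some $\lambda$ and all $f\in C_0$. Then, whenever $V_n\ni x_n\to x$, the $\PP^{x_n}$-law of $\Xn$ converges weakly to the $\PP^x$-law of $X$ in $D([0,\infty);\R^d)$.
\end{itemize}
In \cite{EtKu86}, the hypothesis of (TK) is phrased in terms of generators. It is satisfied by $u_n=\Un R_nf$, since $L^{(n)}u_n=\lambda u_n-R_nf$. A Feller process is almost surely continuous at each fixed time, so the convergence also holds in $D([0,T];\R^d)$ for every $T>0$. We write $\Xn\Rightarrow X$ for this conclusion, for all $T>0$, all $x\in\R^d$ and all $x_n\to x$.

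\section{Regularity properties of solutions}\label{sec:reg}

In this section and the next, the radius $r$ satisfies $r\ge(1+\sigma)/n$. In particular, $|B_r|$ is comparable to $r^d$.

\subsection{A level set estimate}

\begin{lemma}\label{lem:key}
There is $\kappa>0$ such that the following holds. Let $r\le1$, let $w:V_n\to[0,1]$ satisfy $Lw\ge-r^{-\alpha}$ in $B_{2r}$, and put $z=(w-\psi_r)_+$. Then $z$ vanishes outside $B_{2r}$, and
\begin{gather}
\langle Lw,z\rangle\le cr^{d-\alpha},\qquad\int_{B_r}\Gamma w\le cr^{d-\alpha},\label{eq:energy}\\
\max_{B_r}w\le c\Big(r^{-d}\int z\Big)^\kappa.\label{eq:sup}
\end{gather}
\end{lemma}

\begin{proof}
Write $\psi=\psi_r$. For $t\ge0$ let $z_t=(w-\psi-t)_+\le1$ and $D_t=\{z_t>0\}\subset B_{2r}$. For $x\in D_t$ and any $y$,
\[
z_t(x)-z_t(y)\le(w-\psi)(x)-(w-\psi)(y).
\]
Since $k\ge0$, it follows that $\cEn(z_t,z_t)\le-\langle Lw,z_t\rangle-\cEn(\psi,z_t)$. By Lemma \ref{lem:basic}(i) and (iii),
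\[
\tfrac12N_n(z_t)+\langle Lw,z_t\rangle\le\lambda_0|D_t|+c\big(r^{-\alpha}|D_t|\,N_n(z_t)\big)^{1/2}\le\tfrac14N_n(z_t)+cr^{-\alpha}|D_t|.
\]
By assumption $\langle Lw,z_t\rangle\ge-r^{-\alpha}|D_t|$. Hence
\begin{equation}\label{eq:level}
\langle Lw,z_t\rangle\le cr^{-\alpha}|D_t|,\qquad S(z_t)\le cr^{-\alpha}|D_t|.
\end{equation}
In $B_r$ we have $\psi=0$, and so $\Gamma(w\wedge\psi)\le\Gamma\psi$. As $w=z+w\wedge\psi$, this gives $\Gamma w\le2\Gamma z+cr^{-\alpha}$ in $B_r$. Thus \eqref{eq:level} with $t=0$ proves \eqref{eq:energy}.

Let $m(t)=r^{-d}\int z_t$. This function is piecewise linear, with $-m'(t)=r^{-d}|D_t|$. Take $\nu=\alpha/(2d)$. By H\"older's inequality, \eqref{eq:GN} and \eqref{eq:level},
\[
m(t)\le r^{-d}|D_t|^{(1+\nu)/2}\|z_t\|_{2/(1-\nu)}\le c\big(r^{-d}|D_t|\big)^{1+\nu/2}=c\,(-m'(t))^{1+\nu/2}.
\]
With $\kappa=\nu/(2+\nu)$, this says that $(m^\kappa)'\le-1/c$ as long as $m>0$, that is, for $t<\max z$. Therefore $\max z\le c\,m(0)^\kappa$. Since $z=w$ in $B_r$, we obtain \eqref{eq:sup}.
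\end{proof}

\subsection{Equicontinuity}

\begin{lemma}\label{lem:osc}
There is $\eps\in(0,\frac1{16}]$ such that the following holds. If $r\le\eps^{2/\beta}$ and $v:V_n\to[0,1]$ satisfies $|Lv|\le\eps r^{-\alpha}$ in $B_{8r}$, then $\osc_{B_r}v\le1-\eps$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eps$. Note that $r\le\frac1{16}$, because $\beta\le2$. Replacing $v$ by $1-v$ if necessary, we may assume $v\ge\frac12$ on at least half of $B_{2r}$. Put
\[
h=v+\eps,\qquad\ell=\log\frac{1+\eps}{h},\qquad M=\log\frac{1+\eps}{\eps},\qquad\eta=1-\psi_{2r}.
\]
Writing arguments as subscripts, we have the identity
\[
h_xh_y\Big(\frac{\eta_x}{h_x}-\frac{\eta_y}{h_y}\Big)^2=(\eta_x-\eta_y)^2-(h_x-h_y)\Big(\frac{\eta_x^2}{h_x}-\frac{\eta_y^2}{h_y}\Big).
\]
The left side is nonnegative. For $x,y\in B_{2r}$ it equals $2\cosh(\ell_x-\ell_y)-2\ge(\ell_x-\ell_y)^2$. Integration against $k_s$ gives
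\[
S_{B_{2r}}(\ell)\le S(\eta)-S(v,\eta^2/h)=S(\eta)+\langle Lv,\eta^2/h\rangle+A(v,\eta^2/h).
\]
Since $\eta$ vanishes outside $B_{4r}$ and $h\ge\eps$, the first two terms are at most $cr^{d-\alpha}$. For the third we use \eqref{eq:CS}, the bound $\int_{B_{4r}}W\le cr^{d-d/\theta}$, and \eqref{eq:energy} for $v$ with radius $4r$. The latter applies because $\eps\le4^{-\alpha}$. We find
\[
A(v,\eta^2/h)\le\frac2\eps\Big(\int_{B_{4r}}W\Big)^{1/2}\Big(\int_{B_{4r}}\Gamma v\Big)^{1/2}\le c\,\frac{r^{\beta/2}}{\eps}\,r^{d-\alpha}\le cr^{d-\alpha}.
\]
Now \eqref{P} yields $\int_{B_{2r}}(\ell-[\ell]_{B_{2r}})^2\le cr^d$. As $\ell\le\log2$ on at least half of $B_{2r}$, it follows that $[\ell]_{B_{2r}}\le c$.

We have $0\le\ell\le M$ and $M\ge1$. By convexity of $-\log$ and $k\ge0$, also $L\ell\ge-Lv/h\ge-r^{-\alpha}$ in $B_{2r}$. So \eqref{eq:sup} applies to $w=\ell/M$ and gives $\max_{B_r}\ell/M\le cM^{-\kappa}$. Fix $\eps$ so small that $cM^{-\kappa}\le\frac12$. Then $h\ge\sqrt\eps\ge2\eps$ in $B_r$, and hence $\eps\le v\le1$ there.
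\end{proof}

\begin{proposition}\label{prop:equi}
Let $u_n:V_n\to\R$ satisfy $\sup_n(\|u_n\|_\infty+\|L^{(n)}u_n\|_\infty)<\infty$. Then
\[
\omega(r):=\limsup_{n\to\infty}\,\sup_{x_0\in V_n}\,\osc_{B_r}u_n\longrightarrow0\qquad\text{as }r\searrow0.
\]
\end{proposition}

\begin{proof}
Fix $16r\le\rho\le\eps^{2/\beta}$ and let $n$ be large. Truncate $u_n$ from below at $\min_{B_\rho}u_n$ and from above at $\max_{B_\rho}u_n$. The resulting function $\tilde u$ agrees with $u_n$ in $B_\rho$. Since $k\le2k_s$, \eqref{T0} gives $|L\tilde u|\le c_1\rho^{-\alpha}$ in $B_{\rho/2}\supset B_{8r}$. Thus Lemma \ref{lem:osc} applies to
\[
v=\frac{\tilde u-\min_{B_\rho}u_n}{\osc_{B_\rho}u_n+c_1\eps^{-1}(r/\rho)^\alpha}.
\]
It yields $\omega(r)\le(1-\eps)\omega(\rho)+c(r/\rho)^\alpha$. Letting first $r$ and then $\rho$ tend to zero, we get $\omega(0+)\le(1-\eps)\omega(0+)$. As $\omega$ is bounded, $\omega(0+)=0$.
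\end{proof}

\section{Tightness}\label{sec:tight}

We only need tightness at one exponential time. Let $\zeta$ be exponentially distributed with rate $\lambda$ and independent of $\Xn$, so that $\lambda\Un f(x)=\EE^xf(\Xn_\zeta)$. Put
\[
\pi(\lambda,R)=\limsup_{n\to\infty}\,\sup_{x\in V_n}\PP^x\big(|\Xn_\zeta-x|\ge R\big).
\]

\begin{proposition}\label{prop:tight}
After enlarging $\lambda_0$, the following holds:
\begin{itemize}
\item[(i)] $\pi(\lambda,R)\to0$ as $\lambda\to\infty$, for every $R>0$;
\item[(ii)] $\pi(\lambda,R)\to0$ as $R\to\infty$, for every $\lambda\ge\lambda_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r\le1$, let $\tau$ be the exit time of $\Xn$ from $B_{2r}$, and let $w(x)=\EE^xe^{-\lambda\tau}$. Conditioning on the first jump shows that $Lw=\lambda w$ in $B_{2r}$. With $z\le w$ as in Lemma \ref{lem:key}, we get $\lambda\int z^2\le\langle Lw,z\rangle\le cr^{d-\alpha}$. Hence \eqref{eq:sup} and Cauchy--Schwarz give
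\begin{equation}\label{eq:exit}
\PP^{x_0}(\tau\le\zeta)=w(x_0)\le c(\lambda r^\alpha)^{-\kappa/2}.
\end{equation}
This proves (i).

For (ii), enlarge $\lambda_0$ so that the right side of \eqref{eq:exit} is at most $\frac12$ when $r=1$ and $\lambda\ge\lambda_0$. Let $T_0=0$, and let $T_{i+1}$ be the first time after $T_i$ at which the chain has distance at least $2$ from $\Xn_{T_i}$. By the strong Markov property, $\PP^x(T_m\le\zeta)=\EE^xe^{-\lambda T_m}\le2^{-m}$. By \eqref{Tinf}, jumps of length at least $m\ge2$ occur at rate at most $cm^{-\delta}$. If $\zeta<T_m$ and no such jump occurs up to time $\zeta$, then $|\Xn_\zeta-x|<m(m+2)$. Therefore $\pi(\lambda,m(m+2))\le2^{-m}+cm^{-\delta}/\lambda$.
\end{proof}

\section{Convergence}\label{sec:conv}

From now on we extend functions on $V_n$ to $\R^d$ by making them constant on the cells $Q_x=x+[0,1/n)^d$, and likewise for kernels. This preserves integrals.

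Let $\cF=H^{\alpha/2}(\R^d)$. We consider bounded bilinear forms $\cE$ on $\cF$ such that $\cE_\lambda$ is coercive for $\lambda\ge\lambda_0$, where we enlarge $\lambda_0$ if necessary. The resolvent $G_\lambda$ of $\cE$ is defined by $\cE_\lambda(G_\lambda f,g)=\langle f,g\rangle$ for all $g\in\cF$. A Feller process is \emph{associated with} $\cE$ if its resolvent agrees almost everywhere with $G_\lambda f$ for $f\in C_c(\R^d)$ and large $\lambda$. It is then the version of the Hunt process of $\cE$ which has a continuous resolvent. As in \cite{Wei22}, statements about every starting point refer to this version.

\begin{theorem}\label{thm:conv}
Let $\cE$ be as above. Suppose that whenever, along a subsequence, functions $v_n$ on $V_n$ converge uniformly to some $v\in C_0$ and $\sup_nN_n(v_n)<\infty$, we have
\begin{itemize}
\item[(a)] $v\in\cF$,
\item[(b)] $\cEn(R_n\phi,v_n)\to\cE(\phi,v)$ for every $\phi\in C_c^\infty(\R^d)$.
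\end{itemize}
Then a conservative Feller process $X$ is associated with $\cE$, and $\Xn\Rightarrow X$.
\end{theorem}

\begin{proof}
\emph{Step 1: the resolvents converge.} Let $f\in C_c(\R^d)$, $\lambda\ge\lambda_0$ and $u_n=\Un R_nf$. By \eqref{eq:res}, Proposition \ref{prop:equi} applies to $(u_n)$. By Proposition \ref{prop:tight}(ii),
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{|x|\ge R}|u_n(x)|=0.
\]
The Arzel\`a--Ascoli argument shows that every subsequence has a further subsequence which converges uniformly on $\R^d$ to some $u\in C_0$. By \eqref{eq:res} and (a), $u\in\cF$.

Let $\phi\in C_c^\infty(\R^d)$ and $v_n=u_n-R_n\phi$. Then $N_n(v_n)$ is bounded, by \eqref{eq:res}, Lemma \ref{lem:basic}(i) and \eqref{T0}. By \eqref{eq:Garding} and (b),
\[
0\le\cEn_\lambda(v_n,v_n)=\langle R_nf,v_n\rangle-\cEn_\lambda(R_n\phi,v_n)\longrightarrow\cE_\lambda(G_\lambda f-\phi,u-\phi).
\]
By density, the last expression is nonnegative for all $\phi\in\cF$. The choice $\phi=\frac12(u+G_\lambda f)$ gives $\cE_\lambda(u-G_\lambda f,u-G_\lambda f)\le0$, so $u=G_\lambda f$ almost everywhere. Hence the whole sequence $(u_n)$ converges uniformly.

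\emph{Step 2: the limit is Feller.} The operators $\lambda\Un R_n$ are contractions in the supremum norm. So the uniform limit $U_\lambda f=\lim_n\Un R_nf\in C_0$ exists for all $f\in C_0$. Positivity, the bound $\|\lambda U_\lambda\|\le1$ and the resolvent identity pass to the limit. For every $R>0$,
\[
\|\lambda U_\lambda f-f\|_\infty\le\sup_{|x-y|\le R}|f(x)-f(y)|+2\|f\|_\infty\,\pi(\lambda,R).
\]
Thus $\lambda U_\lambda f\to f$ by Proposition \ref{prop:tight}(i), and (HY) provides a semigroup $(P_t)$. If $f\in C_0$, $0\le f\le1$, and $f=1$ on the ball of radius $R+1$ about $x$, then $\lambda U_\lambda f(x)\ge1-\pi(\lambda,R)$. By Proposition \ref{prop:tight}(ii), it follows that $\int_0^\infty\lambda e^{-\lambda t}P_t(x,\R^d)\dd t=1$. Since $P_t(x,\R^d)\le1$ is nonincreasing in $t$, the semigroup is conservative. Now apply (TK).
\end{proof}

In both applications, the limit form is bounded on $\cF$ and $\cE_\lambda$ is coercive for large $\lambda$. This follows as in Lemma \ref{lem:basic}(iii) from the subcritical Sobolev inequality on $\R^d$: as $\theta>d/\alpha$, for every $s>0$ there is $c_s$ with
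\begin{equation}\label{eq:sobRd}
\|v\|_{2\theta/(\theta-1)}^2\le s\,[v]_{H^{\alpha/2}}^2+c_s\|v\|_2^2.
\end{equation}

\subsection{Approximation of strongly local forms}
Let $\alpha=2$ and $\nabla_iu(z)=n(u(z+e_i/n)-u(z))$. Choose a shortest nearest neighbor path from $x$ to $y$ uniformly at random. Let $p_i^{xy}(z)$ be the probability that it steps from $z+e_i/n$ to $z$, minus the probability of the reverse step. Telescoping along the path gives
\begin{equation}\label{eq:path}
u(x)-u(y)=\frac1n\sum_{i=1}^d\sum_{z\in V_n}p_i^{xy}(z)\nabla_iu(z),\qquad\sum_{z\in V_n}p_i^{xy}(z)=n(x_i-y_i).
\end{equation}
By the second identity, the discrete coefficients of \cite{Wei22} can be written as
\[
F^{(n)}_{ij}(z)=n\sum_{x,y\in V_n}(x_i-y_i)\,p_j^{xy}(z)\,\Cn_s(x,y),\qquad
B_i^{(n)}(z)=n\sum_{x,y\in V_n}p_i^{xy}(z)\,\Cn_a(x,y).
\]

\begin{assumption}\label{ass:l}
We have $F^{(n)}_{ij}\to a_{ij}$ and $B^{(n)}_i\to b_i$ in $L^1_{\rm loc}(\R^d)$, where $(a_{ij})$ is symmetric, bounded and uniformly elliptic, and $|b|^2\in L^\theta(\R^d)$.
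\end{assumption}

The limit form is
\begin{equation}\label{eq:forml}
\cE(u,v)=\sum_{i,j}\int a_{ij}\,\partial_iu\,\partial_jv+2\sum_i\int b_i\,\partial_iu\;v,\qquad u,v\in H^1(\R^d).
\end{equation}

\begin{theorem}[central limit theorem]\label{thm:CLTl}
Let $\alpha=2$. Assume \eqref{K1}, \eqref{P}, \eqref{T0}, bounded range and Assumption \ref{ass:l}. Then a conservative Feller process $X$ is associated with \eqref{eq:forml}. For all $T>0$ and $V_n\ni x_n\to x\in\R^d$, the $\PP^{x_n}$-law of $\Xn$ converges weakly in $D([0,T];\R^d)$ to the $\PP^x$-law of $X$.
\end{theorem}

\begin{proof}
Let $v_n$, $v$ and $\phi$ be as in Theorem \ref{thm:conv}.

(a) Apply \eqref{P} on all balls of radius $(2+\sigma)/n$ and sum over the centers. This gives $\|\nabla_iv_n\|_2^2\le c\,S(v_n)$ for large $n$. Also, $\nabla_iv_n\to\partial_iv$ as distributions. Hence $v\in H^1(\R^d)$, and the convergence holds weakly in $L^2$.

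(b) Applying \eqref{eq:path} to $v_n$ in $S$ and to $\phi$ in $A$, we get
\begin{align*}
S(R_n\phi,v_n)&=\sum_j\int\nabla_jv_n(z)\Big[n\sum_{x,y}(\phi(x)-\phi(y))\,p_j^{xy}(z)\,\Cn_s(x,y)\Big]\dd z,\\
A(R_n\phi,v_n)&=2\sum_i\int\nabla_iR_n\phi(z)\Big[n\sum_{x,y}v_n(x)\,p_i^{xy}(z)\,\Cn_a(x,y)\Big]\dd z.
\end{align*}
By bounded range, only points $x,y$ within distance $c/n$ of $z$ contribute, and $z$ stays in a fixed bounded set. Moreover, $|p_i^{xy}|\le1$. Since $|x-y|\ge1/n$ for $x\ne y$, Lemma \ref{lem:basic}(i) and Cauchy--Schwarz give, for large $n$,
\[
\sum_y\Cn_s(x,y)\le c,\qquad n\sum_y|\Cn_a(x,y)|\le n^{-d}\sum_y|x-y|\,|k_a(x,y)|\le c\sqrt{W(x)}.
\]
So $F^{(n)}_{ij}$ is uniformly bounded, and by Taylor's formula the first bracket equals $\sum_iF^{(n)}_{ij}(z)\partial_i\phi(z)+O(1/n)$. It therefore converges in $L^2$ to $\sum_ia_{ij}\partial_i\phi$. Together with (a), this gives the first term of $\cE(\phi,v)$.

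In the second bracket, replace $v_n(x)$ by $v_n(z)$. As $\sqrt W$ is bounded in $L^1_{\rm loc}$, the integral changes by at most $c\sup_{|x-z|\le c/n}|v_n(x)-v_n(z)|$, which tends to zero. What remains is $2\sum_i\int B_i^{(n)}\,\nabla_iR_n\phi\;v_n$, and this converges to the second term of $\cE(\phi,v)$.
\end{proof}

\begin{theorem}[concrete approximation]\label{thm:appl}
Let $a=(a_{ij})$ be measurable, symmetric, bounded and uniformly elliptic, and let $|b|^2\in L^\theta(\R^d)$. Then there are conductances which satisfy the hypotheses of Theorem \ref{thm:CLTl} with these coefficients. In particular, $\Xn\Rightarrow X$.
\end{theorem}

\begin{proof}
We use the decomposition of Motzkin and Wasow \cite{MoWa53}. Choose $\gamma>0$ with $a\ge2\gamma I$. Nonnegative combinations of the matrices $hh^T$, $h\in\Z^d$, are dense among the positive definite matrices. By compactness, finitely many simplices with such vertices cover the range of $a-\gamma I$. Barycentric coordinates then give a finite set $Z\subset\Z^d\setminus\{0\}$, containing $e_1,\dots,e_d$, and bounded measurable functions $g_h\ge0$ with
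\[
a=\sum_{h\in Z}g_h\,hh^T,\qquad g_{e_i}\ge\gamma.
\]
Write $\bar g(y)$ for the mean of $g$ over $Q_y$. For each $y\in V_n$ and $h\in Z$, put weight $\frac12\bar g_h(y)$ on the edge $\{y,y+h/n\}$. Let $\Cn_s$ be the total weight. Put
\[
\Cn_a(y+e_i/n,y)=-\Cn_a(y,y+e_i/n)=\frac1{2n}\Big(\big(-\tfrac{\gamma n}2\big)\vee\bar b_i(y)\wedge\tfrac{\gamma n}2\Big),
\]
and $\Cn_a=0$ on all other pairs. Then $|\Cn_a|\le\frac12\Cn_s$. So $\Cn=\Cn_s+\Cn_a$ is nonnegative, uniformly bounded and of bounded range, which gives \eqref{T0}. Nearest neighbor edges have weight at least $\gamma/2$, so \eqref{P} follows from the Poincar\'e inequality on balls of $\Z^d$. With $J=k_s$ we have $W(x)\le c\sum_i(\bar b_i(x)^2+\bar b_i(x-e_i/n)^2)$, and \eqref{K1} follows from Jensen's inequality.

Cell means, and their translates by $O(1/n)$, converge in $L^1_{\rm loc}$. As $B_i^{(n)}$ is the truncation of $\bar b_i$ above, $B_i^{(n)}\to b_i$. Since $p_j^{yx}=-p_j^{xy}$,
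\[
F_{ij}^{(n)}(z)=\sum_{h\in Z}h_i\sum_yp_j^{y+h/n,\,y}(z)\,\bar g_h(y).
\]
The inner sum is a finite combination of translates of $\bar g_h$. Its coefficients do not depend on $n$, and they add up to $h_j$ by translation invariance and \eqref{eq:path}. Hence $F^{(n)}_{ij}\to\sum_hg_hh_ih_j=a_{ij}$.
\end{proof}

\subsection{Approximation of nonlocal forms}
Let $\alpha<2$. For a kernel $K\ge0$ on $\R^d\times\R^d$, define $S^K$ and $A^K$ like $S$ and $A$, with $K$ in place of $k$. The following is implied by \cite[Assumption 2]{Wei22}.

\begin{assumption}\label{ass:nl}
There is a kernel $K\ge0$ such that
\begin{equation}\label{eq:vague}
\iint\chi\,k^{(n)}\to\iint\chi\,K\qquad\text{for all }\chi\in C_c(\{x\ne y\}).
\end{equation}
Moreover, there is a symmetric kernel $J_\infty\ge0$ such that, for all $v\in L^2(\R^d)$,
\[
[v]_{H^{\alpha/2}}^2+S^{J_\infty}(v)\le c\,S^K(v),\qquad\int\frac{K_a(\cdot,y)^2}{J_\infty(\cdot,y)}\dd y\in L^\theta(\R^d).
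\]
\end{assumption}

By \eqref{T0}, we may replace $\chi$ on the left of \eqref{eq:vague} by functions that converge uniformly to $\chi$ and vanish outside a common compact subset of $\{x\ne y\}$. The limit form is
\begin{equation}\label{eq:formnl}
\cE(u,v)=S^K(u,v)+A^K(u,v)=2\,\mathrm{p.v.}\!\iint(u(x)-u(y))\,v(x)\,K(x,y)\dd y\dd x,
\end{equation}
with domain $\{v\in L^2:S^K(v)<\infty\}$.

\begin{lemma}\label{lem:domain}
This domain equals $H^{\alpha/2}(\R^d)$, with equivalent norms.
\end{lemma}

\begin{proof}
One inequality is part of Assumption \ref{ass:nl}. For the other, note that by \eqref{eq:vague} the kernel $K_s$ inherits \eqref{T0} for almost every $x$. So pairs with $|x-y|\ge1$ contribute at most $c\|v\|_2^2$ to $S^K(v)$. For the remaining pairs, average
\[
(v(x)-v(y))^2\le2(v(x)-v(z))^2+2(v(y)-v(z))^2
\]
over $z$ in the ball with diameter $[x,y]$. By symmetry and the tail bound, they contribute at most
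\[
c\iint_{|x-z|<1}(v(x)-v(z))^2\int_{|y-x|\ge|z-x|}\frac{K_s(x,y)}{|x-y|^d}\dd y\dd z\dd x\le c\,[v]^2_{H^{\alpha/2}}.\qedhere
\]
\end{proof}

\begin{theorem}[central limit theorem]\label{thm:CLTnl}
Let $\alpha\in(0,2)$. Assume \eqref{K1}, \eqref{P}, \eqref{T0}, \eqref{Tinf} and Assumption \ref{ass:nl}. Then a conservative Feller process $X$ is associated with \eqref{eq:formnl}. For all $T>0$ and $V_n\ni x_n\to x\in\R^d$, the $\PP^{x_n}$-law of $\Xn$ converges weakly in $D([0,T];\R^d)$ to the $\PP^x$-law of $X$.
\end{theorem}

\begin{proof}
Let $v_n$, $v$ and $\phi$ be as in Theorem \ref{thm:conv}.

(a) Fatou's lemma gives $v\in L^2$. For $\chi\in C_c(\{x\ne y\})$ with $0\le\chi\le1$,
\[
\iint(v(x)-v(y))^2\chi\,K=\lim_n\iint(v_n(x)-v_n(y))^2\chi\,k^{(n)}\le\sup_nN_n(v_n).
\]
Let $\chi\nearrow1$ and use Lemma \ref{lem:domain}.

(b) Fix $\rho\in(0,\frac12)$. Choose a continuous partition of unity $\chi_0+\chi_1+\chi_2=1$ on $[0,\infty)$, with supports in $[0,2\rho]$, $[\rho,2/\rho]$ and $[1/\rho,\infty)$. Let $I_j$ be the expression $\cEn(R_n\phi,v_n)$ with $k(x,y)$ multiplied by $\chi_j(|x-y|)$ for $x,y\in V_n$. Since $\phi$ is Lipschitz with compact support, Lemma \ref{lem:basic}(i) and (iii) give $|I_0|\le c\rho^{1-\alpha/2}$. By Cauchy--Schwarz and \eqref{Tinf},
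\[
|I_2|\le c\,S(R_n\phi)^{1/2}\rho^{\delta/2}\|v_n\|_2\le c\rho^{\delta/2}.
\]
The integrands of $I_1$ vanish outside a common compact subset of $\{x\ne y\}$ for large $n$. So \eqref{eq:vague} gives
\[
\lim_nI_1=S^{\chi_1K}(\phi,v)+A^{\chi_1K}(\phi,v).
\]
As $\rho\searrow0$, this tends to $\cE(\phi,v)$ by dominated convergence, which proves (b).
\end{proof}

\begin{theorem}[concrete approximation]\label{thm:appnl}
Let $\alpha\in(0,2)$. Suppose that
\[
c^{-1}|x-y|^{-d-\alpha}\le K(x,y)\le c|x-y|^{-d-\alpha},\qquad W_K:=\int\frac{K_a(\cdot,y)^2}{K_s(\cdot,y)}\dd y\in L^\theta(\R^d).
\]
Then there are conductances which satisfy the hypotheses of Theorem \ref{thm:CLTnl} with this kernel. In particular, $\Xn\Rightarrow X$.
\end{theorem}

\begin{proof}
We average over cells, as in \cite{HuKa07}, \cite{MSS18}, \cite{Wei22}. For distinct $x,y\in V_n$, let $k^{(n)}(x,y)$ be the mean of $K$ over $Q_x\times Q_y$ if $|x-y|_\infty\ge2/n$, and $|x-y|^{-d-\alpha}$ otherwise. Then $k^{(n)}(x,y)$ is comparable to $|x-y|^{-d-\alpha}$, uniformly in $n$. This gives both tail bounds, with $\delta=\alpha$. It also gives \eqref{P}, since $k_s\ge r^{-d-\alpha}/c$ for distinct points of $B_r$.

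Take $J=k_s$. By Cauchy--Schwarz, $W(x)$ is at most the mean of $W_K$ over $Q_x$, so $\|W\|_\theta\le\|W_K\|_\theta$. Finally, $k^{(n)}\to K$ in $L^1_{\rm loc}(\{x\ne y\})$. Hence Assumption \ref{ass:nl} holds with $J_\infty=K_s$.
\end{proof}

\begin{remark}
The approximation theorems of \cite{Wei22} also assert that the chains satisfy the hypotheses omitted in Remark \ref{rem:compare}. Ours do as well. In both constructions $k\ge k_s/c$, which implies (K2). The form $S$ dominates a multiple of the nearest neighbor form, respectively of the lattice form with kernel $|x-y|^{-d-\alpha}$. For $d>\alpha$, (Sob) is the classical Sobolev inequality for these two forms. If the contribution of $|x-y|<r$ to $W_K$ tends to zero in $L^\theta$ as $r\searrow0$, then the Cauchy--Schwarz argument above gives the same for $W$, uniformly in $n$.
\end{remark}

\end{document}
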